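\documentclass{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wgt}{\lfloor\nabla\phi\rceil}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\CK}{C_{\mathrm K}}
\newcommand{\CPK}{C_{\mathrm{PK}}}
\newcommand{\CSPK}{C_{\mathrm{SPK}}}

\title[A short proof of the weighted Korn inequalities]{A short proof of the weighted Korn and Poincar\'e-Korn inequalities in the Euclidean space}
\author{Claude}
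\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Korn, Poincar\'e-Korn and strong Poincar\'e-Korn inequalities of Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot for a probability measure $e^{-\phi}\dd x$ on $\R^d$, under their original assumptions. The differential of the vector field is tested against an explicit, compactly supported matrix field, whose norm is estimated by integration by parts. No spectral theory of the Witten-Laplace operator is needed. The constants are explicit, and the general argument gives the optimal Korn constant when the measure is Gaussian.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{The problem at hand}

The differential $Du=(\partial_ju_i)_{i,j}$ of a vector field $u:\R^d\to\R^d$ is the sum of a symmetric part $D^su$ and a skew-symmetric part $D^au$. Korn inequalities say that, up to an infinitesimal rotation, the first part controls the second one in $L^2$. They originate in elasticity, and were brought into kinetic theory on bounded domains by Desvillettes and Villani~\cite{DV}. For a gas confined by a potential $\phi$, the domain is replaced by the measure $e^{-\phi}\dd x$ on the whole space. In this setting, Korn inequalities with constructive constants are due to Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot~\cite[Theorem~1]{CDHMM}.

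Their proof goes through the operator $\Lambda=\Id-\Delta+\nabla\phi\cdot\nabla$. It uses the essential self-adjointness of $\Lambda$, a description of its domain by three coupled weighted estimates, a commutator bound for $\Lambda^{1/2}\,\nabla\Lambda^{-1}$, and a Poincar\'e-Lions inequality obtained from the spectral theorem. The optimal Korn constant of the Gaussian measure comes from a separate argument. The purpose of this note is to replace these steps by one computation on compactly supported functions.

\subsection{Assumptions and notations}\label{sec:notation}

The setting is that of~\cite{CDHMM}, whose statements we number as in the arXiv version. Let $d\ge2$ and $\phi\in C^2(\R^d;\R)$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $\seq f:=\int_{\R^d}f\,e^{-\phi}\dd x$. The scalar product and the norm of $L^2:=L^2(e^{-\phi}\dd x)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, for scalar, vector and matrix fields alike. The space $H^1$ consists of the elements of $L^2$ whose first derivatives are in $L^2$. The assumptions are
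\begin{align}
&\seq1=1\quad\mbox{and}\quad\seq x=0\,,\label{H1}\tag{H1}\\
&\forall\,\varepsilon>0\,,\quad\exists\,C_\varepsilon>0\,,\quad|D^2\phi|\le\varepsilon\,|\nabla\phi|^2+C_\varepsilon\quad\mbox{on }\R^d,\label{H2}\tag{H2}\\
&\forall\,f\in\Cc(\R^d;\R)\,,\quad\|f-\seq f\|^2\le\CP\,\|\nabla f\|^2.\label{H3}\tag{H3}
\end{align}
By~\eqref{H2}, we can fix $C_\phi'>C_\phi>8$ such that
\begin{equation}\label{eq:cphi}
4\,\sqrt d\,|D^2\phi|\le|\nabla\phi|^2+C_\phi-1\quad\mbox{and}\quad4\,\sqrt{C_\phi}\,|D^2\phi|\le|\nabla\phi|^2+C_\phi'\,.
\end{equation}
These are the same constants as in~\cite{CDHMM}. We set
\[
b:=\frac{C_\phi'}{2\,\sqrt{C_\phi}}\quad\mbox{and}\quad\wgt:=\sqrt{1+|\nabla\phi|^2}\,.
\]
The \emph{Gaussian case} refers to $\phi(x)=\frac12\,|x|^2+\frac d2\,\ln(2\pi)$.

Truncation and mollification show that $\Cc$ is dense in $H^1$, so~\eqref{H3} holds on $H^1$. Applying it to $\min(|x_i|,n)$ and letting $n\to\infty$, we see that affine functions belong to $H^1$.

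Let $\fM^a$ be the space of skew-symmetric matrices and $\RR:=\{x\mapsto A\,x\,:\,A\in\fM^a\}$ the space of \emph{infinitesimal rotations}. The $L^2$ orthogonal projections onto $\RR$ and onto the constant fields with values in $\fM^a$ are denoted by $\PP$ and $\fP$. Since $(Du,A)=(\seq{D^au},A)$ for all $A\in\fM^a$, we have $\fP(Du)=\seq{D^au}$. Since $\seq x=0$, constant vector fields are orthogonal to $\RR$, and $\PP(u-\seq u)=\PP(u)$.

\subsection{Main results}

The first statement is~\cite[Theorem~1]{CDHMM}, with new values of the constants.

\begin{theo}[Korn, Poincar\'e-Korn and strong Poincar\'e-Korn inequalities]\label{theo:main}
Under~\eqref{H1}--\eqref{H2}--\eqref{H3}, every vector field $u\in H^1$ satisfies
\begin{align}
&\inf_{R\in\RR}\|D(u-R)\|^2=\|Du-\fP(Du)\|^2\le\CK\,\|D^su\|^2,\label{eq:K}\\
&\inf_{R\in\RR}\|u-\seq u-R\|^2=\|u-\seq u-\PP(u)\|^2\le\CPK\,\|D^su\|^2,\label{eq:PK}\\
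&\big\|\wgt\,\big(u-\seq u-\PP(u)\big)\big\|^2\le\CSPK\,\|D^su\|^2,\label{eq:SPK}
\end{align}
where the best constants obey
\[
\CK\le28+32\,b\,\CP\,,\qquad\CPK\le\CP\,\CK\,,\qquad\CSPK\le64+(32\,b+C_\phi)\,\CPK\,.
\]
In the Gaussian case, the best constants in~\eqref{eq:K} and~\eqref{eq:PK} are $\CK=4$ and $\CPK=2$.
\end{theo}

The equalities in~\eqref{eq:K} and~\eqref{eq:PK} follow from the definition of the projections, so only the inequalities need a proof. The Gaussian bound $\CK\le4$ is the case $\alpha=\beta=1$ of the next estimate, which is obtained at the same time and does not involve the dimension.

\begin{prop}[Potentials with bounded Hessian]\label{prop:bounded}
Under~\eqref{H1} and~\eqref{H3}, if $\alpha\,\Id\le D^2\phi\le\beta\,\Id$ for some real numbers $\alpha\le\beta$, then $\CK\le4+4\,(\beta-\alpha)\,\CP$.
\end{prop}

\subsection{Main tools}

The formal adjoint of $\partial_i$ in $L^2$ is
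\[
\partial_i^*f:=-\,e^\phi\,\partial_i\big(e^{-\phi}f\big)=-\,\partial_if+\partial_i\phi\,f\,.
\]
We write $\nabla^*v:=\sum_i\partial_i^*v_i$ for a vector field $v$, and $L:=\nabla^*\nabla=-\,\Delta+\nabla\phi\cdot\nabla$ for the Witten-Laplace operator. These operators will only be applied to compactly supported functions. With any $\Psi\in\Cc(\R^d;\fM^a)$ we associate two matrix fields,
\begin{equation}\label{eq:M}
(L\Psi)_{ij}=\sum_k\partial_k^*\,\partial_k\Psi_{ij}\quad\mbox{and}\quad(M\Psi)_{ik}:=\sum_j\partial_j^*\,\partial_k\Psi_{ij}\,.
\end{equation}
They are the weighted divergences of the same array $\partial_k\Psi_{ij}$, taken in two different indices. The Korn inequality results from three facts.
\begin{enumerate}
\item Testing $D^au$ against $L\Psi$ is the same as testing $2\,D^su$ against $M\Psi$.
\item Bochner's identity, used once for each of the two divergences, bounds $\|M\Psi\|$ by a multiple of $\|L\Psi\|$.
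\item The fields $L\Psi$ approximate $D^au-\seq{D^au}$ in $L^2$.
\end{enumerate}

\subsection{A brief review of the literature}

Before~\cite{CDHMM}, inequality~\eqref{eq:PK} was obtained by Duan~\cite{Duan} by compactness, for a smaller class of potentials. Dietert, H\'erau, Hutridurga and Mouhot~\cite{DHHM} later reached weighted Poincar\'e-Lions and Korn inequalities through a right inverse of the divergence, extending results of Bogovski\u{\i} and of Bourgain and Brezis. Their method allows for boundaries, which we do not consider. Courtade and Fathi~\cite{CF} proved that the Gaussian measure minimizes $\CPK$ under moment constraints, with a stability estimate. For potentials as in Proposition~\ref{prop:bounded} with $\alpha>0$, a weighted Korn inequality is derived with the help of a compact embedding by Liu, Lu, Sun and Yang~\cite[proof of Lemma~3.4]{LLSY}.

The ingredients of our proof have the following origins. On a bounded domain, it is classical to deduce Korn's inequality by duality from the solvability of the divergence equation: see~\cite[Section~4]{Duran}, and~\cite{HP,CD} for the relation between the best constants in the plane. Fact~(1) is a weighted form of this argument. Combining Bochner's identity with the density of $L\,\Cc$ is the $L^2$ method of H\"ormander, as used by Cordero-Erausquin, Fradelizi and Maurey~\cite{CFM}, and Lemma~\ref{lem:dense} is standard in that context. Absorbing the Hessian of $\phi$ by means of an inequality like~\eqref{eq:hardy} is usual in hypocoercivity: see~\cite[Lemma~A.24]{Villani}, \cite{CLW} and, for an assumption of type~\eqref{H2}, \cite{CHSG}. From~\cite{CDHMM} itself we take~\eqref{eq:bochner} and~\eqref{eq:hardy}, the passage from~\eqref{eq:K} to~\eqref{eq:PK}, and, in Section~\ref{sec:gauss}, the use of the improved Gaussian Poincar\'e inequality and the extremal field.

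The contribution of this note is the direct comparison of $M\Psi$ with $L\Psi$, together with the observation that it yields the sharp Gaussian constant and Proposition~\ref{prop:bounded}. No result of the papers above is assumed.

\subsection{Outline of the paper}

Section~\ref{sec:tools} contains two classical lemmas, with their proofs. The three inequalities and Proposition~\ref{prop:bounded} are proved in Section~\ref{sec:general}, and the Gaussian constants are identified in Section~\ref{sec:gauss}. Appendix~\ref{app} compares the constants and the scope with those of~\cite{CDHMM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A toolbox and a density lemma}\label{sec:tools}

\begin{lem}[Toolbox]\label{lem:tools}
Under~\eqref{eq:cphi}, every $v\in\Cc(\R^d;\R^d)$ satisfies
\begin{align}
\|\nabla^*v\|^2&=\|D^sv\|^2-\|D^av\|^2+(D^2\phi\,v,v)\,,\label{eq:bochner}\\
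\|\wgt\,v\|^2&\le8\,\|Dv\|^2+C_\phi\,\|v\|^2,\label{eq:hardy}\\
|(D^2\phi\,v,v)|&\le\tfrac34\,\|Dv\|^2+b\,\|v\|^2.\label{eq:hess}
\end{align}
\end{lem}

\begin{proof}
As $\partial_i\partial_j^*=\partial_j^*\partial_i+\partial_{ij}\phi$, we have $(\partial_j^*v_j,\partial_i^*v_i)=(\partial_iv_j,\partial_jv_i)+(\partial_{ij}\phi\,v_j,v_i)$. The sum over $i$ and $j$ is Bochner's identity~\eqref{eq:bochner}.

Let $f$ be a component of $v$. We integrate by parts, then use $\Delta\phi\le\sqrt d\,|D^2\phi|$, the first bound in~\eqref{eq:cphi} and Young's inequality:
\[
\|f\,\nabla\phi\|^2=\seq{f^2\,\Delta\phi}+2\,(f\,\nabla\phi,\nabla f)\le\big(\tfrac14+\tfrac12\big)\,\|f\,\nabla\phi\|^2+\tfrac14\,(C_\phi-1)\,\|f\|^2+2\,\|\nabla f\|^2.
\]
Rearranging and summing over the components gives~\eqref{eq:hardy}. The second bound in~\eqref{eq:cphi} then yields
\[
4\,\sqrt{C_\phi}\;|(D^2\phi\,v,v)|\le8\,\|Dv\|^2+(C_\phi+C_\phi')\,\|v\|^2,
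\]
which implies~\eqref{eq:hess} because $C_\phi'>C_\phi>8$ and $2/\sqrt8<3/4$.
\end{proof}

\begin{lem}[Density]\label{lem:dense}
Under~\eqref{H1}, every $g\in L^2$ with $\seq g=0$ is a limit in $L^2$ of functions $L\psi$ with $\psi\in\Cc(\R^d;\R)$.
\end{lem}

\begin{proof}
It suffices to show that a function $f\in L^2$ orthogonal to all $L\psi$ is constant. The function $\rho:=f\,e^{-\phi}\in L^2_{\rm loc}$ solves $\Delta\rho=-\,\nabla\cdot(\rho\,\nabla\phi)$ in the sense of distributions. Hence, for $\chi\in\Cc$, the distribution $(1-\Delta)(\chi\rho)$ lies in the unweighted space $H^{-1}(\mathrm dx)$, and $\chi\rho\in H^1(\mathrm dx)$ by the Fourier transform. So $f\in H^1_{\rm loc}$, and $(\nabla f,\nabla\psi)=0$ for all compactly supported $\psi\in H^1$. The choice $\psi=\chi^2f$ gives $\|\chi\,\nabla f\|\le2\,\|f\,\nabla\chi\|$. Take $\chi=\chi_0(\cdot/n)$ with $\chi_0=1$ near the origin. The right-hand side is $O(1/n)$, so $\nabla f=0$.
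\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Korn inequalities for general potentials}\label{sec:general}

Throughout this section, \eqref{H1}--\eqref{H2}--\eqref{H3} are in force.

\subsection{The test field}

\begin{lem}\label{lem:key}
Let $\Psi\in\Cc(\R^d;\fM^a)$, and let $L\Psi$ and $M\Psi$ be given by~\eqref{eq:M}. For every vector field $u\in H^1$,
\begin{equation}\label{eq:dual}
(D^su,M\Psi)=(D^au,M\Psi)=\tfrac12\,(D^au,L\Psi)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:bound}
\|M\Psi\|^2\le K\,\|L\Psi\|^2
\end{equation}
with $K=7+8\,b\,\CP$. If $\alpha\,\Id\le D^2\phi\le\beta\,\Id$, one can also take $K=1+(\beta-\alpha)\,\CP$.
\end{lem}

\begin{proof}
For $f\in H^1$ and $h\in\Cc$, the quantity $(\partial_kf,\partial_j^*h)=\int_{\R^d}f\,\partial_{jk}(h\,e^{-\phi})\dd x$ is symmetric in $j$ and $k$. Since $\Psi$ is skew-symmetric, we get
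\begin{align*}
(D^su+D^au,M\Psi)&=\sum_{i,j,k}(\partial_ku_i,\partial_j^*\partial_k\Psi_{ij})=\sum_{i,j,k}(\partial_ju_i,\partial_k^*\partial_k\Psi_{ij})=(D^au,L\Psi)\,,\\
(D^su-D^au,M\Psi)&=\sum_{i,j,k}(\partial_iu_k,\partial_j^*\partial_k\Psi_{ij})=\sum_{i,j,k}\int_{\R^d}u_k\,\partial_{ij}\big(e^{-\phi}\,\partial_k\Psi_{ij}\big)\dd x=0\,.
\end{align*}
This proves~\eqref{eq:dual}.

To prove~\eqref{eq:bound}, we split the array $\partial_k\Psi_{ij}$ into vector fields in two ways,
\[
v^{ij}:=(\partial_k\Psi_{ij})_{1\le k\le d}\quad\mbox{and}\quad w^{ik}:=(\partial_k\Psi_{ij})_{1\le j\le d}\,,
\]
so that $\nabla^*v^{ij}=(L\Psi)_{ij}$ and $\nabla^*w^{ik}=(M\Psi)_{ik}$. The two families have the same components, hence
\[
X:=\sum_{i,j}\|Dv^{ij}\|^2=\sum_{i,k}\|Dw^{ik}\|^2\quad\mbox{and}\quad Y:=\sum_{i,j}\|v^{ij}\|^2=\sum_{i,k}\|w^{ik}\|^2.
\]
We apply~\eqref{eq:bochner} to both families. As $v^{ij}$ is a gradient, $D^av^{ij}=0$, and we obtain
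\begin{equation}\label{eq:twice}
\|L\Psi\|^2=X+\sum_{i,j}(D^2\phi\,v^{ij},v^{ij})\quad\mbox{and}\quad\|M\Psi\|^2\le X+\sum_{i,k}(D^2\phi\,w^{ik},w^{ik})\,.
\end{equation}
By~\eqref{eq:hess}, it follows that $\|L\Psi\|^2\ge\frac14\,X-b\,Y$ and
\[
\|M\Psi\|^2\le\tfrac74\,X+b\,Y\le7\,\|L\Psi\|^2+8\,b\,Y.
\]
If $\alpha\,\Id\le D^2\phi\le\beta\,\Id$, then~\eqref{eq:twice} gives directly $\|M\Psi\|^2\le\|L\Psi\|^2+(\beta-\alpha)\,Y$. Finally, \eqref{H3} shows that $Y=(\Psi-\seq\Psi,L\Psi)\le\sqrt{\CP\,Y}\,\|L\Psi\|$, that is, $Y\le\CP\,\|L\Psi\|^2$. This proves~\eqref{eq:bound} in both cases.
\end{proof}

\subsection{Proof of the inequalities of Theorem~\ref{theo:main} and of Proposition~\ref{prop:bounded}}~
\smallskip

\noindent$\rhd$ \emph{Proof of~\eqref{eq:K} and of Proposition~\ref{prop:bounded}.} Subtracting $\seq{D^au}\,x$ from $u$, we may assume that $\seq{D^au}=0$. Let $s:=\|D^su\|^2$ and $a:=\|D^au\|^2$. We claim that
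\begin{equation}\label{eq:4K}
\|Du\|^2=a+s\le4\,K\,s\,.
\end{equation}
This is clear if $a=0$, so let $a>0$. The matrix field $F:=a\,D^su+s\,D^au$ satisfies $\|F\|^2=a\,s\,(a+s)$. By Lemma~\ref{lem:key} and the Cauchy-Schwarz inequality,
\[
\tfrac14\,(a+s)^2\,(D^au,L\Psi)^2=(F,M\Psi)^2\le K\,a\,s\,(a+s)\,\|L\Psi\|^2
\]
for all $\Psi\in\Cc(\R^d;\fM^a)$. By Lemma~\ref{lem:dense}, applied to the entries of $D^au$ above the diagonal, we can let $L\Psi$ tend to $D^au$ in $L^2$. In the limit we find $\frac14\,(a+s)^2\,a^2\le K\,a^2\,s\,(a+s)$, which is~\eqref{eq:4K}. Hence $\CK\le4\,K$, and the two values of $K$ give the two announced bounds.
\smallskip

\noindent$\rhd$ \emph{Proof of~\eqref{eq:PK}.} Let $z:=u-\seq u-\PP(u)$. We take $R(x)=\seq{D^au}\,x$ as a competitor in the infimum. By~\eqref{H3} and~\eqref{eq:K},
\[
\|z\|^2\le\|u-\seq u-\seq{D^au}\,x\|^2\le\CP\,\|Du-\seq{D^au}\|^2\le\CP\,\CK\,\|D^su\|^2.
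\]

\noindent$\rhd$ \emph{Proof of~\eqref{eq:SPK}.} Let $v\in\Cc(\R^d;\R^d)$. The left-hand side of~\eqref{eq:bochner} is nonnegative, so $\|Dv\|^2\le2\,\|D^sv\|^2+(D^2\phi\,v,v)$. With~\eqref{eq:hess} this becomes $\|Dv\|^2\le8\,\|D^sv\|^2+4\,b\,\|v\|^2$, and~\eqref{eq:hardy} gives
\[
\|\wgt\,v\|^2\le64\,\|D^sv\|^2+(32\,b+C_\phi)\,\|v\|^2.
\]
By density and Fatou's lemma, this holds for all $v\in H^1$. We conclude by taking $v=z$, for which $D^sz=D^su$ and $\|z\|^2\le\CPK\,\|D^su\|^2$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal constants in the Gaussian case}\label{sec:gauss}

Here $D^2\phi=\Id$, so $\CK\le4$ by Proposition~\ref{prop:bounded}.
\smallskip

\noindent$\rhd$ \emph{Proof of $\CPK\le2$.} If $f=\sum_{n\ge0}f_n$ is the Hermite expansion of $f\in H^1$, with $f_n$ of degree $n$, then $\|\nabla f\|^2=\sum_nn\,\|f_n\|^2$. Thus $2\,\|f\|^2\le\|\nabla f\|^2$ when $f$ is orthogonal to the affine functions. Given $u\in H^1$, set $B:=\seq{D^su}$ and $v:=u-\seq u-\seq{Du}\,x$. We have $\seq{v_i}=0$ and $\seq{x_j\,v_i}=\seq{\partial_jv_i}=0$ for all $i$ and $j$. Therefore $2\,\|v\|^2\le\|Dv\|^2\le4\,\|D^sv\|^2$, by~\eqref{eq:K}. Since $\|D^su\|^2=\|D^sv\|^2+|B|^2$, we conclude that
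\[
\|u-\seq u-\PP(u)\|^2\le\|u-\seq u-\seq{D^au}\,x\|^2=\|v+B\,x\|^2=\|v\|^2+|B|^2\le2\,\|D^su\|^2.
\]

\noindent$\rhd$ \emph{Optimality.} The field $u(x)=(1-x_2^2,\,x_1\,x_2,\,0,\dots,0)$ is even and has zero average, so $\seq u$, $\PP(u)$ and $\fP(Du)$ all vanish. We have $|Du|^2=x_1^2+5\,x_2^2$ and $|D^su|^2=x_1^2+\frac12\,x_2^2$, and integration gives
\[
\|u\|^2=3\,,\qquad\|Du\|^2=6\,,\qquad\|D^su\|^2=\tfrac32\,.
\]
Hence $\CK\ge4$ and $\CPK\ge2$, which ends the proof of Theorem~\ref{theo:main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Remarks on the constants and on related inequalities}\label{app}

\begin{rem}
In terms of the structural constants, Theorem~\ref{theo:main} gives $\CK\le28+16\,\CP\,C_\phi'/\sqrt{C_\phi}$. The upper bound for $\CK$ computed in~\cite[Appendix~B]{CDHMM} is larger than $49\,(1+\CP)^2\,(C_\phi')^4$. If $\alpha\,\Id\le D^2\phi\le\beta\,\Id$ with $\alpha>0$, then~\eqref{eq:twice} shows that $\|M\Psi\|^2\le X+\beta\,Y\le(\beta/\alpha)\,\|L\Psi\|^2$, so that $\CK\le4\,\beta/\alpha$.
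\end{rem}

\begin{rem}
By~\eqref{eq:hardy}, \eqref{H3} and density, the strong Poincar\'e inequality
\[
\|\wgt\,(f-\seq f)\|^2\le(8+C_\phi\,\CP)\,\|\nabla f\|^2
\]
holds on $H^1$. The precised inequalities of~\cite[Theorem~2]{CDHMM}, which contain the extra term $\|\nabla\phi\cdot u\|^2$, are deduced in~\cite[Section~4.2]{CDHMM} from such an inequality and from Theorem~\ref{theo:main} by a finite-dimensional argument. They are therefore also independent of the spectral analysis of $\Lambda$. The results on the associated operators and the zeroth order inequalities~\cite[Theorems~3 and~4]{CDHMM}, whose statements involve self-adjoint extensions, are not reproved here.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{CHSG} E.~Camrud, D.~P. Herzog, G.~Stoltz and M.~Gordina, \emph{Weighted $L^2$-contractivity of Langevin dynamics with singular potentials}, Nonlinearity 35 (2022); arXiv:2104.10574.

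\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang, \emph{On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:1908.04746.

\bibitem{CDHMM} K.~Carrapatoso, J.~Dolbeault, F.~H\'erau, S.~Mischler and C.~Mouhot, \emph{Weighted Korn and Poincar\'e-Korn inequalities in the Euclidean space and associated operators}, Arch. Ration. Mech. Anal. 243 (2022), 1565--1596; arXiv:2012.06347.

\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem{CD} M.~Costabel and M.~Dauge, \emph{On the inequalities of Babu\v{s}ka-Aziz, Friedrichs and Horgan-Payne}, Arch. Ration. Mech. Anal. 217 (2015), 873--898; arXiv:1303.6141.

\bibitem{CF} T.~A. Courtade and M.~Fathi, \emph{Stability of the Poincar\'e-Korn inequality}, arXiv:2405.01441 (2024).

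\bibitem{DV} L.~Desvillettes and C.~Villani, \emph{On a variant of Korn's inequality arising in statistical mechanics}, ESAIM Control Optim. Calc. Var. 8 (2002), 603--619.

\bibitem{DHHM} H.~Dietert, F.~H\'erau, H.~Hutridurga and C.~Mouhot, \emph{Quantitative geometric control in linear kinetic theory}, arXiv:2209.09340 (2022).

\bibitem{Duan} R.~Duan, \emph{Hypocoercivity of linear degenerately dissipative kinetic equations}, Nonlinearity 24 (2011), 2165--2189.

\bibitem{Duran} R.~G. Dur\'an, \emph{An elementary proof of the continuity from $L^2_0(\Omega)$ to $H^1_0(\Omega)^n$ of Bogovskii's right inverse of the divergence}, Rev. Un. Mat. Argentina 53 (2012); arXiv:1103.3718.

\bibitem{HP} C.~O. Horgan and L.~E. Payne, \emph{On inequalities of Korn, Friedrichs and Babu\v{s}ka-Aziz}, Arch. Ration. Mech. Anal. 82 (1983), 165--179.

\bibitem{LLSY} Y.~Liu, X.~Lu, Q.~Sun and K.~Yang, \emph{A proof of Dar's conjecture}, arXiv:2612.29265 (2026).

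\bibitem{Villani} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009), no.~950.

\end{thebibliography}

\end{document}
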